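\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Entropy bounds and predictability of avalanche sizes in the Olami-Feder-Christensen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much the past avalanches of the Olami-Feder-Christensen model reveal about the next one. We prove that in every stationary state, on any finite graph, the entropy per avalanche is at most half the mean logarithm of the avalanche size. Whenever the size distribution is decreasing, the previous sizes therefore contain at least half of the information on the next size. For a power law with the exponent $1.8$ reported on small world topologies the fraction is at least $72\%$, whatever the system size. If the waiting times are also recorded, the next size is determined with probability one. The proof rests on the fact that an avalanche of size $S$ stretches at most one direction of phase space, by at most $\sqrt S$. An explicit family of chaotic networks shows that the factor one half is optimal. The independence of the sizes, which has been used to explain the q-Gaussian distribution of their differences, is thus excluded in these states.
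\end{abstract}

\maketitle

Whether the size of an earthquake can be anticipated from the earlier ones is a long-standing question \cite{geller,zhuang}, and Self-Organized Criticality \cite{BTW} is often invoked in favour of a negative answer. The Olami-Feder-Christensen (OFC) model \cite{OFC} is a standard testing ground. Caruso \textit{et al.} \cite{caruso} simulated it on a small world topology \cite{sw} and found that the differences of avalanche sizes, or returns, have a q-Gaussian distribution which is insensitive to the lag and to reshuffling. They derived this shape by treating the sizes as independent, and inferred that earlier magnitudes cannot be used to predict the next. Later work refined the relation between $q$ and the size exponent \cite{celikoglu}, but also detected memory in the model, through size correlations \cite{shcherbakov}, information gains \cite{gain} and forecasts \cite{kantz,pun,duplat}. On the small world topology Caruso and Kantz \cite{kantz} could forecast extreme events but not small ones, and attributed their success to the finite size of the system. All this evidence is numerical and concerns particular statistics or predictors. In this letter we prove a bound on the total randomness that the model can put into its avalanche sequence. The bound depends only on the size distribution and its constant is optimal. For the distribution measured in Ref.~\cite{caruso} it implies that most of the information on the next size is already contained in the previous sizes.

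We consider $N$ sites with forces $F_j\ge0$ and thresholds $\theta_j>0$. All forces grow at unit rate until a site $i$, the epicenter, reaches its threshold. Unstable sites then topple,
\begin{equation}
F_j\ge\theta_j\ \Rightarrow\
\begin{cases}F_j\to0,\\ F_k\to F_k+\alpha_{kj}F_j ,\end{cases}
\end{equation}
until none is left. Sites that reach their thresholds together belong to the same avalanche, and the smallest label defines the epicenter. The matrix $A=(\alpha_{jk})$ is symmetric and nonnegative, with zero diagonal and norm less than one. We call $\gamma$ its largest row sum. Sites topple either one at a time, by a fixed rule, or in parallel; in the parallel case we assume $\gamma\le1$. This covers every dissipative OFC model with uniform coupling on an undirected graph, and also the conservative lattice with open boundaries. In Ref.~\cite{caruso} the thresholds are equal, $\alpha_{jk}=0.21$ on the links, and $\gamma=0.84$.

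An \emph{event} $\omega=(i;U_1,\dots,U_\ell)$ lists the epicenter $i\in U_1$ and the sets of sites toppling at the successive steps. Its size is $S=\sum_k|U_k|$. We shall see that $S$ is bounded, so that there are finitely many possible events. Put $M=I-A$ and let $D_U$ set to zero the components outside $U$. A step acts on the forces as $R_U=I-MD_U$, and an event as $P=R_{U_\ell}\cdots R_{U_1}$. If $X_n$ is the force vector after the $n$th event and $w_n$ is the waiting time before that event, then
\begin{equation}
X_n=P_n(X_{n-1}+w_n\one),\quad w_n=\theta_{i_n}-(X_{n-1})_{i_n},
\label{map}
\end{equation}
where $\one=(1,\dots,1)^T$. A \emph{stationary state} is any probability distribution of $X$ that is invariant under the dynamics. We assume neither ergodicity nor smoothness, and we extend the stationary sequence $(X_n,\omega_n)$ to all integers $n$. Brackets denote averages and $H$ denotes the Shannon entropy, with natural logarithms.

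The uncertainty left on the next size by all the previous sizes is the entropy rate $h=H(S_1|S_0,S_{-1},\dots)$. It equals $H(S)$ if and only if the sizes are independent. It cannot exceed the entropy rate $h_\omega=H(\omega_1|\omega_0,\omega_{-1},\dots)$ of the complete catalog. Our main result is that in every stationary state
\begin{equation}
h\le h_\omega\le\tfrac12\langle\ln S\rangle ,
\label{main}
\end{equation}
and that no constant smaller than $1/2$ is valid for all the networks defined above. For $\gamma<1$ we also prove
\begin{equation}
h_\omega\le{\rm Prob}(S>1)\,\ln\kappa,\qquad \kappa=\frac{1+\gamma}{1-\gamma},
\label{second}
\end{equation}
which stays bounded however large the avalanches are and vanishes at weak coupling. Finally, if the catalog contains the waiting times besides the sizes, no uncertainty is left:
\begin{equation}
H(S_1\,|\,S_n,w_n:\ n\le0)=0 .
\label{clock}
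\end{equation}

Let us compare these results with the observed statistics. If the size distribution obeys $p(s)\le s^{-\tau}$, then $H(S)=\langle-\ln p(S)\rangle\ge\tau\langle\ln S\rangle$. By Eq.~(\ref{main}) the mutual information between the next size and the previous ones satisfies
\begin{equation}
H(S)-h\ \ge\ \Big(1-\frac1{2\tau}\Big)H(S).
\label{fraction}
\end{equation}
Every nonincreasing distribution obeys the condition with $\tau=1$. For such distributions the past holds at least half of the information, and the sizes cannot be independent unless they all equal one. For a power law with $\tau=1.8$ \cite{caruso} and any decreasing cutoff the fraction is at least $72\%$. Since $N$ does not appear, this fraction does not decay as the system grows.

As an illustration take $p(s)=s^{-1.8}/\zeta(1.8)$, neglecting the cutoff. Then $\langle\ln S\rangle=-\zeta'(1.8)/\zeta(1.8)\simeq0.796$. A single size carries $2.98$ bits, of which at most $0.58$ are new. The best guess of a variable with conditional entropy $h$ fails with probability at most $h/(2\ln2)$ \cite{hellman}. Hence the exact value of the next size can be guessed at least $71\%$ of the time, against $53\%$ without memory. Given the complete past catalog, the same $71\%$ holds for guessing the whole next event, with its epicenter and all its topplings. These figures are dominated by the frequent small events, but Eq.~(\ref{clock}) applies to the largest ones too. By martingale convergence, a long enough finite record of sizes and times, read with a fine enough clock, predicts the events above any given size with as few misses and false alarms as desired.

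There is no conflict with the returns measured in Ref.~\cite{caruso}, because returns probe only pairs of events. A classical type of example \cite{joffe} makes the point. Let $G$ be the quantile function of a size distribution with finite support, let $\xi,\xi'$ be independent and uniform in $[0,1)$, and put $S_n=G(\xi+n\xi'+n^2\sqrt2\bmod1)$. Any two terms are independent, so at every lag the returns are distributed exactly as after reshuffling. Yet $h=0$, since the first $n$ terms are fixed by the position of $(\xi,\xi')$ among $O(n^2)$ straight lines.

Before the derivation we must consider runs started from arbitrary initial conditions. The map is discontinuous, so their time averages need not approach an invariant distribution. By compactness the time averages of the sequence $(X_n,\omega_n)$ always have limit points. Each of them is a stationary sequence obeying Eq.~(\ref{map}), which is continuous for each fixed event. However, $\omega_1$ may fail to be a function of $X_0$, if the run comes ever closer to exact ties. We measure this effect by
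\begin{equation}
\eta=\lim_{m\to\infty}\frac1m H(\omega_1,\dots,\omega_m|X_0).
\label{eta}
\end{equation}
The limit exists by subadditivity, and it is an analogue of the multiplicity entropy of piecewise affine maps \cite{buzzi,kr}. We shall prove Eqs.~(\ref{main})--(\ref{clock}) for all these sequences, with $\eta$ added to the right-hand sides. In a stationary state $\eta=0$.

There is a simple criterion for a run to have $\eta=0$. An event is decided by the signs of finitely many margins: the differences between the times that the sites need to reach their thresholds, and the values of $F_j-\theta_j$ at each step. Let $\phi(\delta)$ be the upper frequency of the events having a margin of modulus in $(0,\delta)$; exact ties are not counted. The pairs formed by a state and its true next event, with no such margin, form a closed set. In any limit this set therefore has probability at least $1-\phi(\delta)$. If $\phi(\delta)\to0$ as $\delta\to0$, every limit is thus a stationary state. Orbits that do converge to ties have been observed in one dimension \cite{wissel}, and we have not proved that $\eta=0$ for typical runs on the small world topology.

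The derivation starts from the effect of one avalanche on a perturbation. We use the Euclidean norm $|y|^2=y^TM^{-1}y$, which is proportional to the elastic energy of the underlying spring-block system. In this norm a single toppling is an orthogonal projection, as is well known for Gauss-Seidel relaxation \cite{xu}. What must be controlled is the driving, which depends on the state and can make orbits unstable \cite{wissel}. For a vector $y$ and a number $t$ put
\[
y'=t\one+R_U(y-t\one)=y-Mf,\quad f=D_U(y-t\one).
\]
Let $U'\subseteq U$ contain the support of $f$. Since $y_j=f_j+t$ on $U$,
\begin{align}
|y'|^2-|y|^2&=-2f^Ty+f^TMf\nonumber\\
&=|U'|\,t^2-\Big[\sum_{j\in U'}(f_j+t)^2+f^TAf\Big].
\label{energy}
\end{align}
The square bracket is nonnegative. For a single toppling this is clear, because $f^TAf=0$. For parallel updating we use $\gamma\le1$ to bound it from below by the following sum over the pairs $j<k$ in $U'$:
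\begin{multline*}
\sum\alpha_{jk}\big[(f_j+t)^2+(f_k+t)^2+2f_jf_k\big]\\
=\sum\alpha_{jk}\big[(f_j+f_k+t)^2+t^2\big]\ge0 .
\end{multline*}

We draw three consequences. First, take $t=0$ and $y=F$. Each toppling lowers $|F|^2$ by at least $\min_j\theta_j^2$, so $S$ is bounded, as announced. Second, $t=0$ and arbitrary $y$ give
\begin{equation}
|Py|\le|y| .
\label{contract}
\end{equation}
Third, take for $t$ the value $y_i$ at the epicenter before the avalanche, and keep it fixed through all the steps. Their composition is the linear map
\[
Jy=y_i\one+P(y-y_i\one).
\]
In the first step $f_i=0$, so the epicenter can be left out of $U'$. Summing Eq.~(\ref{energy}) over the steps we get
\begin{equation}
|Jy|^2\le|y|^2+(S-1)\,y_i^2 .
\label{stretch}
\end{equation}
Now $y_i$ is the scalar product of $y$ with $Me_i$, where $e_i$ is the $i$th coordinate vector, and $|Me_i|^2=M_{ii}=1$. Hence $y_i^2\le|y|^2$, and the largest singular value of $J$ is at most $\sqrt S$. On the hyperplane $y_i=0$ the map does not expand, so by the min-max principle all the other singular values are at most one.

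For a linear map with singular values $\sigma_k$ let $V=\prod_k\max(1,\sigma_k)$. This is the largest factor by which it multiplies volumes of any dimension, so $V$ is submultiplicative. We have just shown that $V(J)\le\sqrt S$. For a given event, the linear part of Eq.~(\ref{map}) is $L=J-\one e_i^T$. Since $L\one=0$, we have $L_m\cdots L_1=L_mJ_{m-1}\cdots J_1$, and therefore
\begin{equation}
V(L_m\cdots L_1)\le C\prod_{n=1}^m\sqrt{S_n}.
\label{vol1}
\end{equation}
Here and below $C$ denotes constants that depend only on the network.

For $\gamma<1$ volumes can be estimated in a second way. Take $k$ perturbations $y$, and let $u_1,\dots,u_N$ be the rows of the matrix whose columns are the vectors $M^{-1}y$. The largest modulus $\Delta$ of its $k\times k$ minors equals the volume spanned by the perturbations, up to bounded factors. A step of $J$ replaces each row with $j\in U$ by $\sum_l\alpha_{jl}u_l+t$, where $t=u_i-\sum_l\alpha_{il}u_l$ is evaluated before the avalanche. The vector $v=t/(1-\gamma)$ is a combination of the initial rows with total absolute weight at most $\kappa$. Hence any determinant made from these rows and $v$ has modulus at most $\kappa\Delta$. By induction on the steps, all the new rows lie in the convex hull of $\pm v$ and the initial $\pm u_l$. By multilinearity the avalanche multiplies $\Delta$ by at most $\kappa$. For $S=1$ one has $J=I$, so
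\begin{equation}
V(L_m\cdots L_1)\le C\,\kappa^{\#\{1\le n\le m:\ S_n>1\}} .
\label{vol2}
\end{equation}

We now turn volumes into entropies. We adapt the covering argument of Ruelle \cite{ruelle}; entropy and Lyapunov exponents were related in this spirit for the randomly driven Zhang model in Refs.~\cite{bck,krzhang}. We give the argument in full, because it must allow for discontinuities and for partial records. Let $Y_n$ be what is recorded of the $n$th event, either $\omega_n$ or $(S_n,w_n)$. Let $O_n$ be a function of $Y_n$ with finitely many values, and put $h_O=H(O_1|Y_{\le0})$.

Fix a block length $m$. Divide phase space into dyadic cubes of side $\epsilon$, in coordinates orthonormal for our norm. Let $Z_j$ be the cube containing $X_{jm}$, let $B_j$ list the pairs $(\omega_n,O_n)$ with $jm<n\le(j+1)m$, and put $\Gamma_j=(Z_0,B_0,\dots,Z_j,B_j)$. For $n$ in the $j$th block, $O_n$ is a function both of $\Gamma_j$ and of $Y_n$. The chain rule and stationarity give
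\begin{align*}
H(\Gamma_j|Y_{\le n-1})&=h_O+H(\Gamma_j|O_n,Y_{\le n-1})\\
&\ge h_O+H(\Gamma_j|Y_{\le n}).
\end{align*}
Summing over the block and then appending $Z_{j+1}$ and $B_{j+1}$, we find for $\Phi_j=H(\Gamma_j|Y_{\le jm})$ that
\[
\Phi_{j+1}\le\Phi_j-mh_O+H(Z_1|Z_0,B_0,Y_{\le m})+H(B_0|Z_0).
\]
Since $\Phi_0$ is finite and $\Phi_j\ge0$ for all $j$, it follows that
\begin{equation}
mh_O\le H(Z_1|Z_0,B_0,Y_{\le m})+H(B_0|Z_0).
\label{block}
\end{equation}

Given $B_0$, the state $X_m$ is a known affine function of $X_0$, with linear part $L_m\cdots L_1$. The image of $Z_0$ lies in a box with sides $\sigma_k\epsilon\sqrt N$, and the cubes meeting it lie in a box with sides $(\sigma_k+2)\epsilon\sqrt N$. There are thus at most $(3\sqrt N)^NV$ such cubes. The first term on the right of Eq.~(\ref{block}) is therefore at most $C+\langle\ln V\rangle$, for every $\epsilon$. As $\epsilon\to0$ the second term tends to $H(B_0|X_0)=H(\omega_1,\dots,\omega_m|X_0)$, by martingale convergence. Dividing by $m$ and letting $m\to\infty$, we obtain
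\begin{equation}
h_O\le\limsup_{m\to\infty}\frac1m\langle\ln V(L_m\cdots L_1)\rangle+\eta .
\label{ruelle}
\end{equation}
With $O_n=Y_n=\omega_n$, Eqs.~(\ref{vol1}) and (\ref{vol2}) give Eqs.~(\ref{main}) and (\ref{second}). If instead $Y_n=(S_n,w_n)$, the waiting times in Eq.~(\ref{map}) are among the conditioning variables. We may then use the linear part $P_m\cdots P_1$, which has $V=1$ by Eq.~(\ref{contract}). Hence $h_O\le\eta$, and the choice $O_n=S_n$ gives Eq.~(\ref{clock}). Taking for $O_n$ finer and finer roundings of $w_n$ shows that, in a stationary state, the time of the next event is determined as well.

It remains to show that the factor $1/2$ is optimal. Fix an integer $Q\ge2$ and put
\[
K=(100Q)^2,\quad T=Q+10,\quad\beta=\tfrac1{10},\quad\nu=\tfrac1{200Q}.
\]
Join the sites $c,a,1,\dots,K$, in this order, into a chain with couplings $\beta$. Join $c$ also to each of $1,\dots,K$ with coupling $\nu$. The norm of $A$ is at most $2\beta+\nu\sqrt K=0.7$, and we let the sites topple one at a time. The vector $d=(T+\frac12)M^{-1}\one$ has all its entries above $T$. We choose $\theta_a=1$, $\theta_c=d_c$ and $\theta_j=d_j-\beta/2$ for $1\le j\le K$.

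For every two-sided sequence of digits $q_n\in\{1,\dots,Q\}$ we construct an orbit made of cycles. The $n$th cycle starts after a large avalanche, with $F_a=0$, and lasts $T+x_n$, with $0<x_n<1$. First $a$ topples alone $T-q_n$ times, at unit intervals. A time $x_n$ later $c$ reaches its threshold and makes $a$ topple, so that $a$ releases $x_n+\beta\theta_c$. Then $a$ topples $q_n$ more times, at unit intervals. The last of these topplings starts the next large avalanche. In it the sites $1,\dots,K$ topple once each, releasing forces $g_{j,n+1}$, and $a$ topples a second time, releasing $\beta g_{1,n+1}$.

Each release equals the load gathered since the previous toppling of the same site. With $2\le j\le K$ and $g_{K+1,n}=0$, this gives
\begin{align*}
g_{1,n+1}&=(1+\beta)(T+x_n)+(\nu+\beta^2)\theta_c\\
&\quad+\beta^2g_{1,n}+\beta g_{2,n},\\
g_{j,n+1}&=T+x_n+\nu\theta_c+\beta g_{j-1,n+1}+\beta g_{j+1,n},\\
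\theta_c&=(1+\beta)(T+q_n-q_{n+1})+x_{n+1}+\beta x_n\\
&\quad+\beta^2\theta_c+\beta^2g_{1,n+1}+\nu\sum_{l=1}^Kg_{l,n+1}.
\end{align*}
For constant digits these equations are solved by $x_n=\frac12$ and $g_{j,n}=d_j$, as one sees by eliminating $d_a$ from $Md=(T+\frac12)\one$. The deviations $y_n=x_n-\frac12$ and $z_{j,n}=g_{j,n}-d_j$, with $z_{K+1,n}=0$, must therefore obey
\begin{gather}
z_{1,n+1}=(1+\beta)y_n+\beta^2z_{1,n}+\beta z_{2,n},\label{z1}\\
z_{j,n+1}=y_n+\beta z_{j-1,n+1}+\beta z_{j+1,n},\label{zj}\\
\nu\sum_{l=1}^Kz_{l,n+1}+\beta^2z_{1,n+1}+y_{n+1}+\beta y_n\qquad\nonumber\\
\qquad=(1+\beta)(q_{n+1}-q_n).\label{zc}
\end{gather}

We solve them in the supremum norm $\|\cdot\|$. For bounded $y$, Eqs.~(\ref{z1}) and (\ref{zj}) define a contraction in $z$ with ratio at most $2\beta$. They have a unique bounded solution, linear in $y$, with $\|z\|\le1.375\|y\|$. Substituting this bound back gives $|z_{l,n+1}-y_n|\le0.275\|y\|$ for all $l$. Since $\nu K=50Q$, the left side of Eq.~(\ref{zc}) is $50Q\,(y+Ey)_n$, where the linear operator $E$ has norm at most $0.275+1.114/(50Q)<0.3$. So there is a unique bounded solution for every digit sequence, and
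\[
\|y\|\le\frac{1.1\,(Q-1)}{0.7\cdot50Q}<0.032,\qquad\|z\|<0.044<\frac\beta2 .
\]

This solution is a true orbit. Indeed $0<x_n<1$. The kicks $\beta\theta_c$ and $\beta g_{1,n}$ exceed one, so they do make $a$ topple. Between two topplings of a site its force only increases. Site $c$ therefore first reaches $\theta_c$ at the prescribed time, and it does so through the driving because $x_n>0$. For the sites $1,\dots,K$ we have $g_{j,n}-\beta<\theta_j<g_{j,n}$, and the last kick before toppling is at least $\beta$. Each of them is thus stable before that kick and unstable after it.

Every cycle contains $T+1$ events: one of size $K+2$, one of size $2$, and $T-1$ of size $1$. The position of the event of size $2$ reveals the digit. Independent uniform digits and a uniformly random phase in the cycle define a stationary state with
\begin{equation}
h=\frac{\ln Q}{T+1},\qquad\langle\ln S\rangle=\frac{\ln(2\cdot10^4Q^2+4)}{T+1}.
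\end{equation}
The ratio $h/\langle\ln S\rangle$ tends to $1/2$ as $Q\to\infty$, which proves the claim. The example uses unequal couplings and thresholds, so a smaller constant may hold for a particular uniform lattice.

In conclusion, the size distribution of the OFC model limits the randomness of its size sequence. In a stationary state with the reported power law, the previous sizes hold most of the information on the next size, and together with the waiting times they hold all of it. Our bounds do not say how long the record must be. This length may grow with $N$, so they are compatible with the weak correlations seen at fixed lags, and they make no claim about real earthquakes. They do suggest a test that goes beyond returns. A universal compression algorithm \cite{ziv}, applied to a long ergodic OFC record, needs asymptotically at most $\frac12\langle\log_2S\rangle$ bits per size, while for $\tau=1.8$ the reshuffled record needs at least $3.6$ times as many.

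\end{document}
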